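\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\title[Isoperimetric profiles on stratified Lie groups]{Isoperimetric profiles of exponential power measures on stratified Lie groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every nonabelian stratified Lie group and for every $p>0$, we determine up to constants the isoperimetric profile of the probability measure with density proportional to $e^{-N^p}$, when $N$ belongs to an open dense set of smooth homogeneous norms, is the Kor\'anyi--Folland gauge, or is the Carnot--Carath\'eodory distance. In step two all smooth norms have the profile found by Qiu for the Kaplan norm. On each group of higher step some smooth norms still have this profile, and we characterise them, while others give no spectral gap for any $p$. We also remove several hypotheses from Qiu's theorem for general vector fields.
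\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the isoperimetric problem for measures with density proportional to $e^{-N^p}$, where $N$ is a homogeneous norm on a stratified Lie group. Qiu \cite[Theorem~1]{Qiu24} bounded their profile from below under a list of pointwise estimates on $N$. For Kaplan-type norms in step two and $p\ge2$, his bound is the profile of the euclidean measure $d\nu_r\propto e^{-|x|^r}dx$ with $r=2p/(p+2)$, and it is sharp \cite{Qiu24,Qiu25}. We treat every step, every smooth norm and every $p>0$. For a generic norm the profile is decided by a second derivative test, and beyond step two it depends strongly on the norm, although all homogeneous norms are equivalent.

The profile controls two families of functional inequalities. For $q\in[1,\infty)$, the $q$-Poincar\'e inequality reads $\int|f-\int f\,d\mu|^qd\mu\le C\int|\nabla f|^qd\mu$, and the $q$-super-Poincar\'e inequality with growth $\beta_q$ reads
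\begin{equation}\label{spi}
\int|f|^qd\mu\le\eps\int|\nabla f|^qd\mu+\beta_q(\eps)\Big(\int|f|^{q/2}d\mu\Big)^2,\qquad\eps>0.
\end{equation}
Both are required for bounded Lipschitz $f$. When $q=2$ the first is a spectral gap, and the second was introduced by Wang \cite{Wan00} to detect discrete spectrum.

Let $\G$ be a stratified Lie group of step $s\ge2$, with identity $e$, Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ of left invariant fields, dilations $\delta_r$, Haar measure $\xi$, dimension $n$ and homogeneous dimension $Q$; see \cite{BLU07}. Fix an inner product on $\g$ making the layers orthogonal. An orthonormal basis of $\g_1$ gives the subgradient $\nabla=(X_1,\dots,X_\ell)$, the sublaplacian $\Delta=\sum X_i^2$ and the Carnot--Carath\'eodory distance $d$. We put $d(x)=d(e,x)$. A \emph{homogeneous norm} is a continuous function $N\ge0$, vanishing only at $e$, with $N\circ\delta_r=rN$. It is \emph{smooth} if it is $C^\infty$ away from $e$. We give the smooth norms the topology of $C^2$ convergence on compact subsets of $\G\setminus\{e\}$. The probability measures we study are
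\begin{equation}\label{measure}
d\mu=Z^{-1}e^{-V}d\xi,\qquad V=N^p,\quad p>0.
\end{equation}

\begin{definition}
With $A_h=\{x: d(x,A)<h\}$, the surface measure of a Borel set $A$ and the isoperimetric profile of $\mu$ are
\[
\mu^+(A)=\liminf_{h\to0^+}\frac{\mu(A_h\setminus A)}h,\qquad I_\mu(t)=\inf\{\mu^+(A):\mu(A)=t\},\quad 0<t<1.
\]
\end{definition}

For $\theta\in\R$ let $J_\theta(t)=J_\theta(1-t)=t\log(1/t)^\theta$, $0<t\le\frac12$. The symbols $\lesssim$ and $\simeq$ denote one- and two-sided bounds up to constants, which may depend on $\G$, $N$, $p$ and $q$. For $r\ge1$ the profile $\cU_r$ of $\nu_r$ satisfies $\cU_r\simeq J_{1-1/r}$ \cite{BH97}.

The filtration that governs $I_\mu$ is the derived flag
\[
D_0=0,\qquad D_1=\g_1,\qquad D_{i+1}=D_i+[D_i,D_i]\quad(i\ge1).
\]
Let $m$ be the least index with $D_m=\g$. Then $2\le m\le s$, and $m=2$ exactly when $s=2$.

\begin{definition}
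Let $N$ be a smooth homogeneous norm. A point $x\ne e$ is a \emph{trap of order} $j\ge1$ if
\[
YN(x)=0\ \text{ for all }Y\in D_j,\qquad Y^2N(x)\ge0\ \text{ for all }Y\in D_{j-1}.
\]
It is \emph{strict} if $Y^2N(x)>0$ for all nonzero $Y\in D_{j-1}$. The \emph{depth} of $N$ is the largest order of a trap.
\end{definition}

Dilations preserve traps, a trap of order $j$ is a trap of each lower order, and traps of order one are always strict. The depth lies between $1$ and $m-1$ by Lemma~\ref{degree}.

\begin{theorem}\label{thm1}
Let $N$ be any smooth homogeneous norm on $\G$, let $j$ be its depth, and let $p>0$.
\begin{enumerate}[(i)]
\item We have $J_{1-j/2-1/p}\lesssim I_\mu\lesssim J_{1/2-1/p}$.
\item If $N$ has a strict trap of order $j$, then
\[ I_\mu\simeq J_{1-j/2-1/p}. \]
This hypothesis holds on an open dense set of smooth norms, in which each of the depths $1,\dots,m-1$ occurs.
\item We have $I_\mu\simeq J_{1/2-1/p}$ if and only if $j=1$.
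\end{enumerate}
\end{theorem}

For $p\ge2$ we have $J_{1/2-1/p}\simeq\cU_{2p/(p+2)}$. So on every group Qiu's step-two profile is the best a smooth norm can have, it is attained, and (iii) identifies the norms attaining it. The worst profile is $J_{(3-m)/2-1/p}$, and it is attained too.

The two canonical norms on $\G$ need not fall under (ii), and the next theorem covers both. Write $\nabla^iN$ for the array of derivatives $X_{a_1}\cdots X_{a_i}N$. The \emph{type} of a smooth norm is the least $k$ such that $\nabla N,\dots,\nabla^kN$ have no common zero in $\G\setminus\{e\}$. By Lemma~\ref{degree}, $2\le k\le s$.

\begin{theorem}\label{thm2}
Let $N$ be a smooth homogeneous norm of type $k$ with $\Delta N\lesssim|\nabla N|/N$. Then $I_\mu\simeq J_{1/k-1/p}$ for all $p>0$. The same holds for $N=d$, with $k=1$.
\end{theorem}

\begin{corollary}\label{functional}
Let $I_\mu\simeq J_\theta$ be given by Theorem~\ref{thm1}(ii) or Theorem~\ref{thm2}, and let $q\in[1,\infty)$. The $q$-Poincar\'e inequality holds if and only if $\theta\ge0$. The inequality \eqref{spi} holds if and only if $\theta>0$, and then the optimal growth satisfies $\log\beta_q(\eps)\simeq\eps^{-1/(q\theta)}$ as $\eps\to0$. For any smooth norm with a strict trap of order at least two, the $q$-Poincar\'e inequality fails for all $p$ and $q$.
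\end{corollary}

Qiu's theorem is also valid outside groups, and we strengthen it in that setting as well. There $\nabla$ is a finite family of divergence-free fields on $\R^n$, $\xi$ is Lebesgue measure, and $d$ is a metric compatible with $\nabla$. By this we mean that $d$ is proper and induces the usual topology, and that locally Lipschitz functions have a weak subgradient which obeys the Leibniz and chain rules and whose length is almost everywhere the local Lipschitz constant. One assumes, for some $Q>0$, all compactly supported Lipschitz $f$ and each ball $B$ centred at the origin,
\begin{gather}
\int|f|\,d\xi\le\eps\int|\nabla f|\,d\xi+C(1+\eps^{-Q})\Big(\int|f|^{1/2}d\xi\Big)^2,\quad\eps>0,\label{locspi}\\
\int_B|f-f_B|\,d\xi\le C_B\int_B|\nabla f|\,d\xi,\label{locpi}
\end{gather}
where $f_B$ is the $\xi$-average over $B$. On $\G$, compatibility follows from Pansu's theorem \cite{Pan89}, \eqref{locspi} from the $L^1$-Sobolev inequality \cite[Theorem~IV.7.1]{VSC92}, and \eqref{locpi} is Jerison's inequality \cite{Jer86}.

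\begin{theorem}\label{thm3}
In this setting let $N,\varrho\ge0$ be locally Lipschitz, with $\varrho\lesssim N\simeq d(0,\cdot)$. Suppose that for some $\alpha>0$, away from the origin,
\[
|\nabla N|\simeq(\varrho/N)^\alpha,\qquad\Delta N\lesssim|\nabla N|/N,\qquad|\nabla\varrho|\lesssim1,\qquad\Delta(\varrho^2)\gtrsim1,
\]
the laplacians being tested against nonnegative compactly supported Lipschitz functions. If $p\ge\alpha+1$ and $e^{-N^p}$ is integrable, then $I_\mu\gtrsim\cU_r$ with $r=\frac{(\alpha+1)p}{\alpha+1+\alpha p}$.
\end{theorem}

The choice $\varrho=|x|$, with $x\in\R^{n_1}$ a block of coordinates, recovers \cite[Theorem~1]{Qiu24}. The hypothesis made there on $\nabla N\cdot\nabla|x|$ is dropped, and the bound $\Delta N\lesssim|\nabla N|^2/N$ is weakened. The condition $n_1\ge2$ is replaced by $\Delta(\varrho^2)\gtrsim1$, which also holds in the case $n_1=1$ of \cite[Theorem~2]{Qiu24}.

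One case is left open. If $s\ge3$, none of the deepest traps of $N$ is strict, and Theorem~\ref{thm2} does not apply, then we obtain bounds on $I_\mu$ but no formula. Remark~\ref{degenerate} shows that the formula in (ii) does not extend to all norms.

\section{Proof of main results}

As in \cite{HZ10,IKZ11,Qiu24}, the lower bounds come from a $U$-bound. Ours is
\begin{equation}\label{ubound}
\int|f|(1+V)^\theta d\mu\lesssim\int|\nabla f|\,d\mu+\int_B|f|\,d\mu,
\end{equation}
for a fixed ball $B$ centred at the origin and all compactly supported Lipschitz $f$. Those papers obtain $U$-bounds by integration by parts, which we use only for Theorem~\ref{thm3}. On groups we instead move mass along horizontal paths on which $V$ rises by at most a constant and finally falls.

Several ingredients have classical origins. Moving mass by right translations is Varopoulos' method for the Poincar\'e inequality, and the decomposition of a weight into sublevel sets appears in \cite{DK13}. Commutator paths are familiar from the ball-box theorem \cite{NSW85}. The blow-up in Proposition~\ref{harmonic} is modelled on the Helffer--Nourrigat criterion for Witten laplacians \cite{HN05}, which excludes local minima of limiting polynomials. Testing on small balls around a zero of $\nabla N$ is due to Hebisch and Zegarli\'nski \cite[Theorem~6.3]{HZ10}.

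\subsection{From descending paths to isoperimetry}

The first lemma is a variant of the results of \cite{IKZ11}.

\begin{lemma}\label{utoiso}
On $\G$, the bound \eqref{ubound} implies $I_\mu\gtrsim J_\theta$. If $\theta\ge0$, this is also true in the setting of Theorem~\ref{thm3}.
\end{lemma}

\begin{proof}
The cutoffs $\min(1,(2-d/R)_+)$, $R\to\infty$, extend \eqref{ubound} to bounded Lipschitz functions. Applying it to $f-f_B$ and using \eqref{locpi} gives
\[ \int|f-f_B|(1+V)^\theta d\mu\lesssim\int|\nabla f|\,d\mu. \]
Let $\mu^+(A)<\infty$, so that $\mu(\overline A\setminus A)=0$. The functions $f_h=\min(1,(2-3d(\cdot,A)/h)_+)$ tend to $1_A$ almost everywhere as $h\to0$, and $\liminf\int|\nabla f_h|\,d\mu\le3\mu^+(A)$. For any constant $c$ we have $|1_A-c|\ge\frac12$ on $A$ or on $A^c$. Hence one of these two sets, call it $E$, satisfies
\begin{equation}\label{setbound}
\int_E(1+V)^\theta d\mu\lesssim\mu^+(A).
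\end{equation}
Put $t=\min(\mu(A),\mu(A^c))\le\mu(E)$ and $L=\log(1/t)$. If $\theta=0$ we are done. If $\theta<0$, then $\int e^{V/2}d\mu<\infty$ gives $\mu(V>CL)\le t/2$ for a large $C$, and \eqref{setbound} gives $\mu^+(A)\gtrsim tL^\theta$.

Let $\theta>0$, and let $\sigma>0$ be a small constant. By \eqref{setbound} we may assume that $t$ is small, that $\mu(E)=t$, and that $\mu(E\cap\{V<\sigma L\})\ge t/2$. Put $\chi=(1-d(\cdot,\{V<\sigma L\}))_+$. Since $N\simeq d$, we have $d\xi\lesssim t^{-C\sigma}d\mu$ on the support of $\chi$, with $C$ independent of $\sigma$. Apply \eqref{locspi} to $\chi f_h$ if $E=A$, and to $\chi(1-f_h)$ otherwise. In the limit,
\[ t\lesssim\eps t^{-C\sigma}(\mu^+(A)+t)+\eps^{-Q}t^{2-2C\sigma},\qquad0<\eps\le1. \]
Take $\eps=t^{2C\sigma}$, with $\sigma$ fixed so that $2C\sigma(Q+1)<1$. Then $t\lesssim t^{C\sigma}\mu^+(A)+o(t)$, and so $\mu^+(A)\gtrsim t^{1-C\sigma}\gtrsim tL^\theta$.
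\end{proof}

A \emph{path} will be a horizontal curve $\gamma:[0,1]\to\G$ of constant speed with $\gamma(0)=e$. Paths are concatenated by left translation, so their endpoints multiply. The reverse path $\gamma(1)^{-1}\gamma(1-t)$ ends at $\gamma(1)^{-1}$.

\begin{definition}\label{descent}
A homogeneous norm \emph{descends with exponent} $\kappa\in\R$ if there is $C$ with the following property. For every small $\eta>0$ the shell $S_\eta=\{1-\eta\le N<1\}$ is covered by finitely many Borel sets $E_i\subset S_\eta$, with associated paths $\gamma_i$ of length at most $C\eta^\kappa$, such that for all $t\in[0,1]$:
\begin{enumerate}[(a)]
\item $N(x\gamma_i(t))\le N(x)+C\eta$ and $N(x\gamma_i(1))\le N(x)-\eta$ for $x\in E_i$;
\item no point lies in more than $C$ of the sets $E_i\gamma_i(t)$.
\end{enumerate}
\end{definition}

Condition (b) is automatic if the number of paths is bounded independently of $\eta$.

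\begin{lemma}\label{transport}
If $N$ descends with exponent $\kappa$, then \eqref{ubound} holds with $\theta=\kappa-1/p$.
\end{lemma}

\begin{proof}
By mollification we may take $f\in C_c^\infty(\G)$. For $x\in E_i$,
\[ |f(x)|\le|f(x\gamma_i(1))|+C\eta^\kappa\int_0^1|\nabla f|(x\gamma_i(t))\,dt. \]
Integrate over $E_i$ and sum over $i$. Right translations preserve $\xi$, so (a) and (b) give
\[ \int_{N<1}|f|\,d\xi\le C_1\int_{N<1-\eta}|f|\,d\xi+C_1\eta^\kappa\int_{N<1+C\eta}|\nabla f|\,d\xi, \]
with $C_1$ independent of $\eta$. Fix $K\ge1$ with $2^{|\theta|}C_1e^{-K}\le\frac12$, and set
\[ F(u)=\int_{V<u}|f|\,d\xi,\qquad G(u)=\int_{V<u}|\nabla f|\,d\xi. \]
Apply the last inequality to $f\circ\delta_{u^{1/p}}$ with $\eta=2K/(pu)$. For $u$ larger than some $u_0\ge2K$ we have $u(1-\eta)^p\le u-K$ and $u(1+C\eta)^p\le u+4CK$. Therefore
\[ F(u)\le C_1F(u-K)+C_2u^{-\theta}G(u+4CK),\qquad u>u_0. \]
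Multiply by $w(u)=u^\theta e^{-u}$, which satisfies $C_1w(u)\le\frac12w(u-K)$, and integrate over $u>u_0$. Since $F$ is bounded, the first term on the right can be absorbed, leaving
\[ \int_{u_0}^\infty F(u)w(u)\,du\lesssim F(u_0)+\int_0^\infty G(u)e^{-u}du. \]
By Fubini's theorem the left side is comparable to $\int|f|(1+V)^\theta d\mu$, and the last integral equals $Z\int|\nabla f|\,d\mu$.
\end{proof}

\subsection{Construction of the paths}

We need commutator paths that stay in a euclidean $\eps$-neighbourhood of $e$, even if this makes them long.

\begin{lemma}\label{paths}
There is $C$ such that for $1\le i\le m$, $0<\eps\le1$ and $Y\in D_i$ with $|Y|\le\eps$, there is a path $\gamma=\gamma^i_Y$ with the following properties.
\begin{enumerate}[(a)]
\item Its length is at most $C\eps^{1-i}(|Y|+\eps^2)$.
\item $|\log\gamma(1)-Y|\le C\eps(|Y|+\eps^2)$.
\item Each $\log\gamma(t)$ has the form $aY+W+W'$ with $a\in[0,1]$, $W\in D_{i-1}$, $|W|\le C\eps$ and $|W'|\le C\eps^2$.
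\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1$ take $\exp(tY)$. Assume the claim for $i$, and fix finitely many unit vectors $A_r,B_r\in D_i$ whose brackets $[A_r,B_r]$ span $[D_i,D_i]$. Write $Y\in D_{i+1}$ as
\[ Y=Y_0+\sum_rc_r[A_r,B_r],\qquad Y_0\in D_i,\quad|Y_0|+\sum_r|c_r|\le C_0|Y|. \]
Let $M=1+\lfloor C_0|Y|/\eps^2\rfloor$. Then $|Y_0|/M\le\eps^2$, $|c_r|/(M\eps)\le\eps$, and $M\eps^2\lesssim|Y|+\eps^2\lesssim\eps$.

Let $\sigma$ be the path $\gamma^i_{Y_0/M}$ followed, for each $r$, by the commutator of $\gamma^i_{\eps A_r}$ and $\gamma^i_{c_rB_r/(M\eps)}$, that is, by these two paths and then their reverses. Its length is $O(\eps^{2-i})$. By (b) and the Baker--Campbell--Hausdorff formula, the $r$th commutator ends at $\exp(c_r[A_r,B_r]/M+O(\eps^3))$. Hence $\log\sigma(1)=Y/M+O(\eps^3)$. Every point of $\sigma$ is a product of boundedly many points of the constituent paths and their inverses. So by (c) its logarithm is $W+O(\eps^2)$ with $W\in D_i$ and $|W|\lesssim\eps$.

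Let $\gamma^{i+1}_Y$ be $\sigma$ repeated $M$ times. It has length $O(M\eps^{2-i})$ and ends at $\exp(Y+O(M\eps^3))$, which gives (a) and (b). Its points have the form $\exp(aY+O(\eps^2))\sigma(t)$ with $a\in[0,1]$, which gives (c).
\end{proof}

For a smooth norm write $\lambda_x(Y)=YN(x)$ and $H_x(Y)=Y^2N(x)$. Locally uniformly in $x\ne e$,
\begin{equation}\label{taylor}
N(x\exp W)-N(x)=\lambda_x(W)+\tfrac12H_x(W)+O(|W|^3)\qquad\text{as }W\to0.
\end{equation}

\begin{proposition}\label{notrap}
Let $1\le j\le m-1$. A smooth norm with no trap of order $j+1$ descends with exponent $1-j/2$.
\end{proposition}

\begin{proof}
Let $a_i(x)$ be the norm of $\lambda_x|_{D_i}$. By compactness there are $c>0$ and finite symmetric sets $\cY_i$ of unit vectors in $D_i$ such that, whenever $\frac12\le N(x)\le1$,
\[ \min_{\cY_i}\lambda_x\le-\tfrac12a_i(x)\ \text{ for all }i\ge1,\qquad\text{and either }\ a_{j+1}(x)\ge c\ \text{ or }\ \min_{\cY_j}H_x\le-c. \]
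Put $\eps=\sqrt\eta$. We assign a path to each $x\in S_\eta$, and estimate the increment of $N$ along it by \eqref{taylor} and Lemma~\ref{paths}. The constants $K$ and $T$ are fixed below.

\emph{Case 1: $a_j(x)\ge K\eps$.} Let $i\le j$ be least with $a_i(x)\ge K\eps$. Choose $Y\in\cY_i$ with $\lambda_x(Y)\le-K\eps/2$, and use $\gamma^i_{\eps Y}$. The final increment is at most $(C-K/2)\eps^2$ with $C$ independent of $K$, and we fix $K$ so that this is at most $-\eps^2$. Along the path the increment is at most a constant times $\eps^2$, because $\lambda_x(Y)\le0$ and $a_{i-1}(x)<K\eps$.

\emph{Case 2: $a_j(x)<K\eps$ and $a_{j+1}(x)\ge c$.} Choose $Y\in\cY_{j+1}$ with $\lambda_x(Y)\le-c/2$, and use $\gamma^{j+1}_{4\eps^2Y/c}$. The final increment is at most $-2\eps^2+O(\eps^3)\le-\eps^2$.

\emph{Case 3: $a_j(x)<K\eps$ and $a_{j+1}(x)<c$.} Choose $Y\in\cY_j$ with $H_x(Y)\le-c$. Changing its sign if necessary, assume $\lambda_x(Y)\le0$. Use $\gamma^j_{\eps Y}$ repeated $T$ times. The logarithm of the endpoint is within $CT\eps^2$ of $T\eps Y$, so the final increment is at most
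\[ (C'T-cT^2/2)\eps^2+O_T(\eps^3), \]
with $C'$ independent of $T$. For a large fixed integer $T$ and small $\eps$, this is at most $-\eps^2$.

In Cases 2 and 3 every point of the path has logarithm $W+O(\eps^2)$ with $W\in D_j$ and $|W|\lesssim\eps$. Since $a_j(x)<K\eps$, the increment is $O(\eps^2)$ along the whole path. In all cases the length is $O(\eps^{2-j})=O(\eta^{1-j/2})$, and the number of paths used is bounded.
\end{proof}

\begin{proposition}\label{harmonic}
A norm as in Theorem~\ref{thm2} descends with exponent $1/k$.
\end{proposition}

\begin{proof}
First let $N=d$, and let $\mathcal F$ be a finite $1$-net of $\overline B(e,2)$. Moving a distance $2\eta$ from $x\in S_\eta$ along a geodesic to $e$ lowers $d$ by $2\eta$. Hence $d(x\delta_\eta g)\le d(x)-\eta$ for some $g\in\mathcal F$, and geodesics from $e$ to the points $\delta_\eta g$ are the required paths.

Now let $N$ be smooth. For $\frac14\le N(x)\le2$ put
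\[ \omega(x,r)=\sum_{i=1}^kr^i|\nabla^iN(x)|. \]
Then $2\omega(x,r)\le\omega(x,2r)\le2^k\omega(x,r)$, and $r^k\lesssim\omega(x,r)\lesssim r$ for $r\le1$. For small $r$ let $M_i$ be the supremum of $r^i|\nabla^iN|$ on $\overline B(x,2r)$. Integration along geodesics from $x$ gives $M_i\le r^i|\nabla^iN(x)|+2M_{i+1}$, while $M_i=O(r^k)$ for each $i\ge k$. By downward induction,
\begin{equation}\label{slow}
\sup_{\overline B(x,2r)}r^i|\nabla^iN|\le C_i\,\omega(x,r)\qquad\text{for all }i\ge1.
\end{equation}
Thus the functions
\[ u_{x,r}(y)=\frac{N(x\delta_ry)-N(x)}{\omega(x,r)} \]
have uniformly bounded horizontal derivatives of each order on $B(e,2)$. As $\g_1$ generates $\g$, they form a precompact family in $C^\infty_{\rm loc}(B(e,2))$.

We claim there is $c>0$ such that $\min_{\overline B(e,1)}u_{x,r}\le-2c$ for all these $x$ and all small $r$. If not, a sequence with $r\to0$ converges to a smooth $u$ with
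\[ u(e)=0,\qquad u\ge0\text{ on }B(e,1),\qquad\sum_{i=1}^k|\nabla^iu(e)|=1. \]
The hypothesis on $\Delta N$ gives $\Delta u_{x,r}\le Cr|\nabla u_{x,r}|$, so $\Delta u\le0$. By Bony's principle \cite{Bon69}, a function with $\Delta u\le0$ which attains its minimum in a connected open set is constant there. This contradiction proves the claim. By equicontinuity there is then a finite set $\mathcal F\subset\overline B(e,1)$, independent of $x$ and $r$, with $\min_{\mathcal F}u_{x,r}\le-c$.

For $x\in S_\eta$ let $r(x)$ be the least $r\in2^{\mathbb Z}$ with $\omega(x,r)\ge\eta/c$. Then $\omega(x,r(x))\simeq\eta$ and $\eta\lesssim r(x)\lesssim\eta^{1/k}$. The sets
\[ E_{r,g}=\{x\in S_\eta:r(x)=r,\ N(x\delta_rg)\le N(x)-\eta\},\qquad g\in\mathcal F, \]
cover $S_\eta$. To $E_{r,g}$ we attach a geodesic from $e$ to $\delta_rg$. Condition (a) of Definition~\ref{descent} follows from \eqref{slow} with $i=1$. If $y$ is within distance $r$ of some $x\in E_{r,g}$, then \eqref{slow}, applied at $x$ and at $y$, gives $\omega(y,r)\simeq\eta$. For a given $y$ this holds for boundedly many dyadic $r$, which proves (b).
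\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{degree}
For a smooth norm, $\lambda_x$ is never zero, and every nonzero element of $\g^*$ is a positive multiple of some $\lambda_x$. In particular there is a trap of order one and none of order $m$.
\end{lemma}

\begin{proof}
Let $x=\exp W$, where $W=\sum W_i\ne0$ and $W_i\in\g_i$. The velocity of $r\mapsto\delta_rx$ at $r=1$ is the value at $x$ of the left invariant field
\[ E(W)=\frac{1-e^{-\ad W}}{\ad W}\sum_iiW_i. \]
Homogeneity gives $\lambda_x(E(W))=N(x)>0$. If $W_i$ is the lowest nonzero component of $W$, then the $\g_i$-component of $E(W)$ is $iW_i$. Identify $\g^*$ with $\g$. On the unit sphere of $\g$, the linear homotopies from $W\mapsto\lambda_{\exp W}$ to $E$, and from $E$ to the identity, therefore never vanish. So $W\mapsto\lambda_{\exp W}/|\lambda_{\exp W}|$ has degree one and is onto.
\end{proof}

\begin{proposition}\label{upper}
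Let $N(x_0)=1$, and assume in (b) and (c) that $N$ is smooth.
\begin{enumerate}[(a)]
\item If $|N(x_0y)-1|\lesssim d(y)^k$ near $y=e$, then $I_\mu\lesssim J_\theta$ with $\theta=1/k-1/p$.
\item If $x_0$ is a strict trap of order $j$, then $I_\mu\lesssim J_\theta$ with $\theta=1-j/2-1/p$.
\item If $x_0$ is a trap of order two, then $I_\mu(t)=o(J_{1/2-1/p}(t))$ as $t\to0$.
\end{enumerate}
In cases (a) and (b) there are also nonzero compactly supported Lipschitz functions $f_\eta\ge0$, for small $\eta>0$, such that for each $q\in[1,\infty)$
\begin{equation}\label{test}
\int|\nabla f_\eta|^qd\mu\lesssim\eta^{-q\theta}\int f_\eta^q\,d\mu,\qquad\mu(f_\eta>0)\le e^{-1/(2\eta)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d\pi_\eta=e^{-(V-1)/\eta}d\xi$ and $R=\eta^{-1/p}$, so that $\mu(\delta_RA)=Z^{-1}R^Qe^{-1/\eta}\pi_\eta(A)$. In each case we find open sets $\Omega_\eta$ such that $\pi_\eta(\Omega_\eta)$ is continuous in $\eta$ and comparable to a power of $\eta$, and such that for small $\eta$
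\begin{equation}\label{ratio}
\limsup_{h\to0}h^{-1}\pi_\eta\big((\partial\Omega_\eta)_h\big)\le M\eta^{-\kappa}\pi_\eta(\Omega_\eta).
\end{equation}
Then $t=\mu(\delta_R\Omega_\eta)$ takes all small values, and $\log(1/t)\sim1/\eta$. Since $d$ is a length metric, both $\delta_R\Omega_\eta$ and its complement have surface measure at most
\[ MR^{-1}\eta^{-\kappa}t=(M+o(1))J_{\kappa-1/p}(t). \]
Balls centred at $e$ show that $I_\mu$ is bounded on compact subsets of $(0,1)$. So \eqref{ratio} yields $I_\mu\lesssim J_{\kappa-1/p}$ and $\limsup_{t\to0}I_\mu/J_{\kappa-1/p}\le M$. Below, $\phi(r)=\min(1,(2-2r)_+)$.

(a) Take $\Omega_\eta=B(x_0,\eta^{1/k})$. The density of $\pi_\eta$ is comparable to $1$ on the doubled ball, and $\xi(B(x_0,r))$ is a constant times $r^Q$. This gives \eqref{ratio} with $\kappa=1/k$. For \eqref{test} take $f_\eta\circ\delta_R=\phi(\eta^{-1/k}d(x_0,\cdot))$.

(b) Let $\mathfrak w_i$ be the orthogonal complement of $D_{i-1}$ in $D_i$. Near $x_0$ use the coordinates
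\[ w=w_1+\dots+w_m\longmapsto x_0\exp(w_m)\cdots\exp(w_1),\qquad w_i\in\mathfrak w_i. \]
At $w$, the coordinate derivative in a direction $Y\in\mathfrak w_i$ agrees with the left invariant field
\[ P(w)Y=e^{-\ad w_1}\cdots e^{-\ad w_{i-1}}\frac{1-e^{-\ad w_i}}{\ad w_i}Y. \]
As $Y,w_1,\dots,w_i\in D_i$, the terms of degree $r$ in $w$ lie in $D_{i+r}$. So for $i'\ge i$ the block of $P(w)$ from $\mathfrak w_i$ to $\mathfrak w_{i'}$ is $O(|w|^{i'-i})$. This property is preserved by products. Since $P(0)$ is the identity, the Cayley--Hamilton theorem shows that $P(w)^{-1}$ has it too. Applying $P(w)^{-1}$ to $\mathfrak w_1=\g_1$ gives $|\nabla w_i|\lesssim|w|^{i-1}$.

Split $w$ linearly as $(u,v,z)$. Here $u=w_1+\dots+w_{j-1}$, which is absent if $j=1$; $v$ is the orthogonal projection of $w-u$ to $\ker\lambda_{x_0}$; and $z=\lambda_{x_0}(w)$. The last coordinate depends only on $w_{j+1},\dots,w_m$. Therefore
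\begin{equation}\label{gradients}
|\nabla u|\lesssim1,\qquad|\nabla v|\lesssim|w|^{j-1},\qquad|\nabla z|\lesssim|w|^j.
\end{equation}
The linear part of $N-1$ in these coordinates is $z$. On $\{v=0,z=0\}$ its quadratic part is $\frac12H_{x_0}(u)$, because $\lambda_{x_0}$ annihilates $[D_{j-1},D_{j-1}]$, and this form is positive definite. Put $\eps=\sqrt\eta$ and fix a small $a>0$. It follows that
\[ c|u|^2-C\eps^2\le V-1\le C|u|^2+C\eps^2\qquad\text{if }|u|\le2a,\ |v|\le2\eps,\ |z|\le2\eps^2. \]
Let $\Omega_\eta=\{|u|<a,\ |v|<\eps,\ |z|<\eps^2\}$. Gaussian integration in $u$ gives $\pi_\eta(\Omega_\eta)\simeq\eps^{n+1}$.

For small $h$, \eqref{gradients} shows that points within distance $h$ of the three faces of $\Omega_\eta$ satisfy, respectively,
\[ \big||u|-a\big|\lesssim h,\qquad\big||v|-\eps\big|\lesssim h(|u|+\eps)^{j-1},\qquad\big||z|-\eps^2\big|\lesssim h(|u|+\eps)^j. \]
The first of these layers has $\pi_\eta$-measure $O(he^{-c'/\eps^2})$, and the other two have measure $O(h\eps^{n+j-1})$. This is \eqref{ratio} with $\kappa=1-j/2$. For \eqref{test} take $f_\eta\circ\delta_R=\phi(|u|/a)\phi(|v|/\eps)\phi(|z|/\eps^2)$. By \eqref{gradients} its subgradient is $O(\eps^{j-2}(1+|u|/\eps)^j)$, and the same gaussian integration applies.

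(c) Let $y_1$ be the $\g_1$-component of $\log y$. Since $\lambda_{x_0}$ annihilates $D_2=\g_1\oplus\g_2$, \eqref{taylor} gives
\[ V(x_0y)=1+\Psi(y)+O(d(y)^3),\qquad\Psi(y)=\tfrac p2H_{x_0}(y_1)\ge0. \]
Fix $T>0$ and take $\Omega_\eta=B(x_0,T\sqrt\eta)$. At the point $x_0\delta_{\sqrt\eta}y$ the density of $\pi_\eta$ is $(1+o(1))e^{-\Psi(y)}$, uniformly for $y\in B(e,2T)$. The function
\[ \psi(r)=\int_{B(e,r)}e^{-\Psi}d\xi=r^Q\int_{B(e,1)}e^{-r^2\Psi}d\xi \]
satisfies $\psi'(T)\le Q\psi(T)/T$. So \eqref{ratio} holds with $\kappa=\frac12$ and $M=3Q/T$. Now let $T\to\infty$.
\end{proof}

\subsection{The group case}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The lower bound in (i) follows from Proposition~\ref{notrap} and Lemmas~\ref{transport} and~\ref{utoiso}. The upper bound is Proposition~\ref{upper}(b) at a trap of order one. The same proposition gives the formula in (ii), and (iii) follows from (i) and Proposition~\ref{upper}(c).

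For genericity, note that the norms of depth at most $j$ form an open set, by compactness of a sphere. Let $N$ have depth $j$, and let $x_0\in\{N=1\}$ be a trap of order $j$. Choose $h\ge0$, smooth and homogeneous of degree zero, which vanishes at $x_0$ and has positive definite hessian there along $\{N=1\}$. The tangent space of this hypersurface contains $D_j$. So for small $\tau>0$ the norm $N_\tau=N(1+\tau h)$ has depth $j$, and $x_0$ is a strict trap of order $j$.

If $(Y_a)$ is a basis of $D_j$, then $\det(Y_aY_bN_\tau(x_0))$ is a nonzero polynomial in $\tau$. Hence for small $\tau>0$ the map
\[ D_j\ni W\longmapsto\big(Y_bN_\tau(x_0\exp W)\big)_b \]
has a nondegenerate zero at $W=0$. Such a zero persists under $C^1$-small perturbations of the map. Thus every norm close to $N_\tau$ has depth $j$ and a strict trap of order $j$ near $x_0$.

It remains to find a norm of each depth $j\le m-1$. Start with a norm $N$ of depth one; such a norm is constructed in \S\ref{riesz}, without using this theorem. By Lemma~\ref{degree} there is $x_0\in\{N=1\}$ such that $\lambda_{x_0}$ annihilates $D_j$ but not $D_{j+1}$. Take coordinates $y$ on $\{N=1\}$ centred at $x_0$, and a bump function $\chi\ge0$ equal to $1$ near $0$. Extend $h_\rho=K|y|^2\chi(y/\rho)$ homogeneously of degree zero. For a large $K$ independent of $\rho$, the point $x_0$ is a trap of order $j$ for $N(1+h_\rho)$. As $\rho\to0$, $h_\rho$ tends to $0$ in $C^1$ and its support shrinks to the dilation orbit of $x_0$. So for small $\rho$ the differential of the new norm annihilates $D_{j+1}$ at no point of this support. Outside the support there is no trap of order two. The depth is therefore $j$.
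\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The lower bound follows from Proposition~\ref{harmonic} and Lemmas~\ref{transport} and~\ref{utoiso}. If $N$ is smooth, there is $x_0\in\{N=1\}$ with $\nabla^iN(x_0)=0$ for $1\le i<k$, and \eqref{slow} gives $|N(x_0y)-1|\lesssim d(y)^k$. For $N=d$ this holds with $k=1$ by the triangle inequality. Apply Proposition~\ref{upper}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{functional}]
Let $\theta\ge0$, and let $g\ge0$ be bounded and Lipschitz with $\mu(g>0)\le t\le\frac12$. Apply the coarea inequality $\int|\nabla f|\,d\mu\ge\int\mu^+(\{f>a\})\,da$ of \cite{BH97} to $f=g^q$. With H\"older's inequality this gives
\[ \int g^qd\mu\lesssim\log(1/t)^{-q\theta}\int|\nabla g|^qd\mu. \]
Taking for $g$ the positive and negative parts of $f$ minus a median proves the $q$-Poincar\'e inequality. Taking $g=(|f|-a)_+$ with $a^{q/2}=t^{-1}\int|f|^{q/2}d\mu$ proves \eqref{spi} with $\eps\simeq\log(1/t)^{-q\theta}$ and $\beta_q(\eps)\le2^qt^{-2}$. For $\theta>0$ this is the stated upper bound on the growth.

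Conversely, \eqref{test} contradicts the $q$-Poincar\'e inequality if $\theta<0$. This includes the case of a strict trap of order at least two. Inserting $f_\eta$ in \eqref{spi} and using the Cauchy--Schwarz inequality gives $\beta_q(\eps)\ge\frac12e^{1/(2\eta)}$ whenever $\eps\le c\eta^{q\theta}$. This rules out \eqref{spi} for $\theta\le0$, and gives the lower bound on the growth for $\theta>0$.
\end{proof}

\subsection{The case of general vector fields}

We combine regularised versions of the two vector fields behind Qiu's $U$-bound and Hardy inequality. A suitable ratio between them makes any hypothesis on $\nabla N\cdot\nabla\varrho$ unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm3}]
For a large parameter $K$ put
\[ \zeta=KN^{1-p/(\alpha+1)},\qquad b=\varrho+\zeta,\qquad\tau=\frac\varrho b,\qquad M=N^{p-\alpha-1}b^{\alpha+1}=\Big(\frac K{1-\tau}\Big)^{\alpha+1}. \]
We work on $\{N\ge R_0\}$, where $R_0=R_0(K)$ is so large that $\zeta\le N$ there. Then $b\lesssim N$ and $|\nabla b|\lesssim1$; until $K$ is fixed, all constants are independent of it. The fields
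\[ h_1=(N/b)^\alpha\nabla N,\qquad h_2=-b^{-1}\nabla(\varrho^2) \]
satisfy $|h_1|\simeq\tau^\alpha$ and $|h_2|\lesssim\tau$. The hypotheses give, in the weak sense,
\begin{align*}
b\,(h_1\cdot\nabla V-\nabla\cdot h_1)&\ge cM\tau^{2\alpha}-C\tau^\alpha,\\
b\,(h_2\cdot\nabla V-\nabla\cdot h_2)&\ge c-C\tau-CM\tau^{\alpha+1}.
\end{align*}
Let $h=h_1+K^{-\alpha}h_2$ and $\Lambda=M\tau^{2\alpha}+K^{-\alpha}$. Then
\[ b\,(h\cdot\nabla V-\nabla\cdot h)\ge c\Lambda-C\big(\tau^\alpha+K^{-\alpha}\tau+K^{-\alpha}M\tau^{\alpha+1}\big). \]
We check that each error term is $o(\Lambda)$ as $K\to\infty$, uniformly in $\tau\in[0,1)$.
\begin{itemize}
\item Since $MK^{-\alpha}\ge K$, we have $\tau^\alpha\le K^{-1/2}\Lambda$.
\item If $\tau\le K^{-1/2}$, then $K^{-\alpha}\tau\le K^{-1/2}\Lambda$. Otherwise $\Lambda\ge K$, while $K^{-\alpha}\tau\le1$.
\item If $\tau\le K^{-1-1/\alpha}$, then $M\tau^{\alpha+1}\le(2K^{-1/\alpha})^{\alpha+1}$, so the third term is $o(K^{-\alpha})$. Otherwise its ratio to $M\tau^{2\alpha}$ is $K^{-\alpha}\tau^{1-\alpha}\le\max(K^{-\alpha},K^{-1/\alpha})$.
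\end{itemize}
Fix $K$ large. Treating $\tau\le\frac12$ and $\tau>\frac12$ separately, we find $\Lambda\gtrsim(1-\tau)^{-1}=b/\zeta$. Thus $h$ is bounded and
\[ h\cdot\nabla V-\nabla\cdot h\gtrsim1/\zeta\simeq V^\theta,\qquad\theta=\frac1{\alpha+1}-\frac1p=1-\frac1r. \]
Testing against $|f|\min(1,(N-R_0)_+)e^{-V}$ gives \eqref{ubound}, and Lemma~\ref{utoiso} completes the proof.
\end{proof}

\section{Examples}

\subsection{Groups of step two}

Here $m=2$, so every smooth norm has depth one.

\begin{corollary}
For every smooth homogeneous norm on a group of step two and every $p>0$, we have $I_\mu\simeq J_{1/2-1/p}$. The $q$-Poincar\'e inequality holds if and only if $p\ge2$, and \eqref{spi} holds if and only if $p>2$.
\end{corollary}

For Kaplan-type norms these functional inequalities were studied in \cite{Ing12,BC17,BDZ21}, and the profile for $p\ge2$ was found in \cite{Qiu24,Qiu25}. The gauge of an anisotropic Heisenberg group required a separate argument in \cite{Qiu24}. Those proofs use explicit formulas for $N$.

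\subsection{Riesz and Kor\'anyi--Folland gauges}\label{riesz}

The heat kernel $\mathsf p_t$ of $\Delta$ is a positive Schwartz function with $\mathsf p_t=t^{-Q/2}\mathsf p_1\circ\delta_{1/\sqrt t}$ \cite[Chapter~IV]{VSC92}. For $a<Q$ the Riesz kernel
\[ K_a=\int_0^\infty t^{a/2-1}\mathsf p_t\,dt \]
is therefore smooth, positive and homogeneous of degree $a-Q$ away from $e$; see \cite{Fol75}. Integration by parts in $t$ gives $\Delta K_a=(1-a/2)K_{a-2}$ there. So for $0<a\le2$ the smooth norm $N_a=K_a^{1/(a-Q)}$ satisfies
\[ \Delta N_a\le(Q-a+1)\frac{|\nabla N_a|^2}{N_a}, \]
with equality for $a=2$ and strict inequality for $a<2$. Norms of this form were used in \cite{FF15}, and $N_2$ is the Kor\'anyi--Folland gauge. Since $|\nabla N_2|$ is bounded, Theorem~\ref{thm2} applies to it. For $a<2$ we have $\Delta N_a<0$ wherever $\nabla N_a=0$, so $N_a$ has depth one.

\begin{corollary}
Let $\G$ have any step $s\ge2$.
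\begin{enumerate}[(i)]
\item For $N=N_a$ with $0<a<2$, and $p\ge2$, we have $I_\mu\simeq\cU_{2p/(p+2)}$. In particular there is a spectral gap already at $p=2$.
\item For the Kor\'anyi--Folland gauge, $I_\mu\simeq J_{1/k-1/p}$, where $k\le s$ is its type. In particular $I_\mu\gtrsim\cU_{sp/(s+(s-1)p)}$ for $p\ge s$.
\end{enumerate}
\end{corollary}

In higher step, Poincar\'e inequalities were known for specially constructed norms, on filiform groups \cite{CFZ24} and on general groups \cite{CFZ25}. Qiu \cite{Qiu24} proved isoperimetric inequalities for such norms, with the exponent $sp/(s+(s-1)p)$ in the filiform case. Part (i) shows that the dependence on the step can be removed altogether.

\begin{remark}\label{degenerate}
Strictness cannot be dropped from Theorem~\ref{thm1}(ii). Let $\G$ be free of rank two and step five. The group $O(2)$ acts on it by automorphisms preserving $N_2$. With $T=X_1+iX_2$, the point $x_0=\exp(\operatorname{Re}(\ad T)^4\overline T)\ne e$ is fixed by a dihedral subgroup of order six. This forces $\nabla N_2(x_0)=0$ and makes the matrix $\nabla^2N_2(x_0)$ scalar. Its trace $\Delta N_2(x_0)$ is zero, so the matrix vanishes. Thus $N_2$ has type $k\ge3$ and depth $j\ge2$, and its true exponent $1/k-1/p$ exceeds $1-j/2-1/p$.
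\end{remark}

\subsection{Norms with no spectral gap}

For $a>0$ let $N$ be the smooth norm whose unit sphere is the euclidean sphere $\{|\log x|=a\}$. Hebisch and Sikora \cite{HS90} showed that it is subadditive for small $a$.

\begin{corollary}
For the Hebisch--Sikora norm, $I_\mu\simeq J_{(3-m)/2-1/p}$. If $s\ge3$, then $\mu$ satisfies no $q$-Poincar\'e inequality, however large $p$ is.
\end{corollary}

\begin{proof}
Since $D_{m-1}$ is a proper graded subspace, some layer $\g_i$ contains a unit vector $Y_0$ orthogonal to it. Put $x_0=\exp(aY_0)$ and let $0\ne Y\in D_{m-1}$. Write $\log(x_0\exp tY)=aY_0+W(t)$. Then $W(t)-tY$ is a sum of brackets involving $Y_0$, so it lies in layers above $\g_i$. Hence $W(t)\perp Y_0$, and
\[ |\log(x_0\exp tY)|^2=a^2+|W(t)|^2,\qquad W(0)=0,\quad W'(0)\ne0. \]
Near $x_0$, the function $N-1$ is a smooth positive multiple of $|\log x|^2-a^2$. So $x_0$ is a strict trap of order $m-1$, and Theorem~\ref{thm1}(ii) and Corollary~\ref{functional} apply.
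\end{proof}

\begin{remark}
The familiar gauge $N(\exp W)=(\sum_i|W_i|^{2s!/i})^{1/(2s!)}$ can fail in the same way. On the free group of rank two and step four, $\dim\g_4=3$. We may therefore choose nonzero $A\in\g_3$ and $B\in\g_4$ with $B\perp[A,\g_1]$. Let $x_0=\exp(A+B)$. For $Y=Y_1+Y_2\in\g_1\oplus\g_2$,
\[ N(x_0\exp Y)^{48}=|Y_1|^{48}+|Y_2|^{24}+|A|^{16}+\big(|B|^2+\tfrac14|[A,Y_1]|^2\big)^6. \]
By freeness $[A,Y_1]\ne0$ for $Y_1\ne0$. So $x_0$ is a strict trap of order two, and there is no spectral gap for any $p$.
\end{remark}

The change of behaviour between steps two and three has a counterpart for domains. Monti and Morbidelli \cite{MM05} proved that $C^{1,1}$ domains in step two are non-tangentially accessible, whereas their criterion for the John property in step three requires a further condition.

\subsection{The Carnot--Carath\'eodory distance}

\begin{corollary}
On every stratified Lie group of step $s\ge2$, the measure $d\mu=Z^{-1}e^{-d^p}d\xi$ satisfies $I_\mu\simeq\cU_p$ for $p\ge1$, and the logarithmic Sobolev inequality for $p\ge2$.
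\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm2}. For $p\ge2$, Corollary~\ref{functional} gives $\beta_2(\eps)\le e^{C(1+1/\eps)}$, which implies a defective logarithmic Sobolev inequality \cite{Wan00}. The spectral gap removes the defect \cite[\S5.1]{BGL14}.
\end{proof}

This was proved for $H$-type groups in \cite{HZ10,IKZ11}, and the extension to step two is noted in \cite[\S3.1]{Qiu24}. Those arguments need an upper bound on $\Delta d$, which ours does not. For the heat kernel measure in place of $\mu$, logarithmic Sobolev and Bobkov-type inequalities in arbitrary step were recently obtained by Baudoin and Yang \cite{BY26}.

\end{document}
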